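\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\thit}{t_{\mathrm{hit}}}

\title{On meteors, earthworms and cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the meteor and earthworm models, a vertex of a finite graph passes its soil to its neighbors each time it is hit. We show that the distance from the mass process to its equilibrium agrees with the total variation distance of a single random walk, up to a small shift of time. The meteor process of any reversible chain has cutoff if and only if the chain does, and at the same time. Limit profiles coincide as well, whenever the window is wider than the shift. We prove analogous results for the earthworm on general graphs, and a local limit theorem for the mass in both models.
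\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns two models of Billey, Burdzy, Pal and Sagan \cite{BBPS}. One unit of soil is spread over the vertices of a finite graph. When a vertex is hit, its soil is divided among the neighbors, in equal parts or, more generally, according to a reversible transition matrix $P$. In the meteor model the vertices are hit by independent Poisson processes with intensity 1. In the earthworm model a vertex is hit whenever a random walk, the worm, steps on it. The mass process $M_t$ has a random equilibrium, whose law is not known explicitly even on a cycle.

We ask the following questions. Exactly when does the mass process reach equilibrium? Is there a cutoff, and if so, what is the shape of the transition? What does the soil look like on the way to equilibrium? Do the answers change when the meteors are replaced by the worm?

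All of these questions reduce to questions about one random walk. Let $W_\mu(t)$ be the Wasserstein distance between the law of $M_t$, started from $\mu$, and the equilibrium law. Let $d_\mu(t)$ be the total variation distance to equilibrium for the continuous time walk started from $\mu$, and let $\trel$ be its relaxation time. For meteors we prove that, with a universal constant $C$,
\begin{equation}\label{main}
d_\mu(t)\le W_\mu(t)\le d_\mu(t-s)+C\Bigl(\frac{\min(\trel,\sqrt t)}{s}\Bigr)^{1/3},\qquad 0<s\le t,
\end{equation}
for every reversible $P$ and every $\mu$ (Theorems \ref{general} and \ref{meteor}). Thus the meteor process follows the whole convergence curve of the walk, with a delay of order at most $\min(\trel,\sqrt t)$. For the earthworm we prove a two-sided comparison of the same kind (Theorem \ref{worm}). On a regular graph with $n$ vertices, the relevant walk is the simple random walk slowed down by the factor $n-1$. In both models, once the density of the walk is uniformly integrable, the soil is close to the product of that density and the equilibrium soil (Theorem \ref{llt}).

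We next place these results among earlier ones.

(i) The meteor process is the potlatch process of Liggett and Spitzer \cite{LiS}. In \cite{BBPS} its rate of convergence was bounded in terms of the meeting time of two walks, and the correct order was found on tori. It was conjectured there (Remark 3.7) that the mixing time of the walk gives the optimal bound in general. Banerjee and Burdzy \cite{BB} proved a bound for reversible chains in terms of the spectral gap of $P^2$, and finer estimates on tori. Elboim, Peres and Peretz \cite{EPP} obtained spectral bounds for the dual process. The general spectral bounds carry a logarithm of the size of the graph and do not locate the time of convergence. Inequality \eqref{main} is an asymptotically exact form of the conjecture for reversible chains. In this form the statement is false without reversibility; see Remark \ref{sharp}.

(ii) Cutoff has been studied closely for the averaging process, in which the endpoints of a random edge equalize their masses. There, too, the mean mass is the law of a random walk, but the outcome depends on the graph. The walk gives the right answer on the hypercube \cite{CQS} and the right order on finite-dimensional graphs \cite{QS}. It gives the wrong order on the complete graph \cite{CDSZ}, and Yao and Zhang \cite{YZ} have recently shown that it gives the wrong constant on random regular graphs. For meteors there are no such exceptions.

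(iii) For the earthworm, \cite[Theorem 7.1]{BBPS} shows that the equilibrium soil on a large torus is evenly spread at the macroscopic scale. We know of no earlier bound on the rate of convergence. The hits are strongly dependent, and the mean mass does not solve the heat equation.

The main tool of \cite{BBPS} is a pair of weakly interacting particles. We use one particle, a grain of soil, and give it a clock of its own. The hits decide when the grain moves but not where it goes. Hence the soil left by any sequence of hits is the law of the ordinary random walk at a stopping time. If this stopping time is within $m$ of a constant, then the relevant part of the soil differs from the corresponding part of the heat kernel by a signed measure whose electrostatic energy is of order $m$ at most. Further hits, in any order, dissipate this energy, and they remove the difference in a time of order $m$.

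Section \ref{pre} defines the grain, its clock and a class of streams of hits that contains both models. The two energy estimates are proved in Section \ref{det}. Section \ref{conv} turns them into the comparison with the random walk. Section \ref{met} gives the bound in terms of $\trel$ for meteors, together with examples. Section \ref{mass} is about the local limit theorem, and Section \ref{earth} treats the earthworm.

\section{Preliminaries}\label{pre}

The letter $C$ stands for universal constants, which may change from line to line. Let $V$ be a finite set with at least two elements. Measures on $V$ are row vectors, and $\mu$ always denotes a probability measure. For a signed measure $\nu$, let
\[
\|\nu\|_1=\sum_x|\nu(x)|,\qquad \|\nu\|_+=\sum_x\nu(x)^+ .
\]
Both quantities are subadditive, and neither increases when $\nu$ is multiplied by a stochastic matrix. We call $\nu$ \emph{neutral} if $\nu(V)=0$. In that case we write $\|\nu\|_{\TV}=\|\nu\|_+=\frac12\|\nu\|_1$.

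Let $P=(p_{xy})$ be an irreducible reversible transition matrix on $V$, and let $r_x>0$, $x\in V$, be rates, with minimum $r_{\min}$. The meteor model of \cite{BBPS} has $r\equiv1$; other rates will be needed for the earthworm. Let $\{Y_n,n\ge0\}$ be a Markov chain with transition matrix $P$, and let $\xi_0,\xi_1,\dots$ be independent exponential variables with mean 1, independent of $Y$. The \emph{walk} $X$ is defined by
\[
S_n=\sum_{i<n}\xi_i/r_{Y_i},\qquad X_u=Y_n\quad\text{for }S_n\le u<S_{n+1}.
\]
We write $\bP_\mu$ and $\bE_\mu$ when $Y_0$ has law $\mu$. Stopping times of $X$ refer to the filtration that records the path and the times $S_n$ that have already occurred.

The walk has generator $Lf(x)=r_x(Pf(x)-f(x))$, transition matrices $H_t=e^{tL}$ and a reversible law $\pi$. Its Dirichlet form is $\calE(f)=-\sum_x\pi(x)f(x)Lf(x)$, and $1/\trel$ is the smallest positive eigenvalue of $-L$. Let
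\[
d_\mu(t)=\|\mu H_t-\pi\|_{\TV},\qquad d(t)=\sup_\mu d_\mu(t),\qquad \tmix=\inf\{t:d(t)\le1/4\}.
\]
These distances are nonincreasing in $t$. Testing against an eigenfunction gives the standard bound (see \cite{LPW})
\begin{equation}\label{eig}
d(t)\ge\tfrac12e^{-t/\trel},\qquad\text{and so}\qquad \trel\le C\tmix .
\end{equation}

A \emph{hit} at $x$ replaces a measure $\nu$ by
\[
\nu A_x=\nu-\nu(x)\beta_x,\qquad\text{where }\beta_x=\delta_x-p_{x\,\cdot}.
\]
The matrix $A_x$ is stochastic. A finite sequence $w=x_1\cdots x_k$ of vertices is called a \emph{word}, and we put $K_w=A_{x_1}\cdots A_{x_k}$.

\begin{definition}\label{grain}
Given a word $w=x_1\cdots x_k$, let $n_0=0$ and $n_j=n_{j-1}+\bone\{Y_{n_{j-1}}=x_j\}$. The position of the \emph{grain} after $j$ hits is $Z_j=Y_{n_j}$. Its \emph{clock} at the end of the word shows $T_w=S_{n_k}$.
\end{definition}

The grain is one of the particles of \cite[Definition 2.1]{BBPS}. It takes the next step of $Y$ when its vertex is hit, so $Z_0,\dots,Z_k$ is a Markov chain with transition matrices $A_{x_1},\dots,A_{x_k}$. The event $\{n_k=n\}$ depends only on $Y_0,\dots,Y_n$. Therefore
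\begin{equation}\label{rep}
T_w\text{ is a stopping time of }X,\quad\text{and}\quad \bP_\mu(X_{T_w}\in\cdot\,)=\mu K_w .
\end{equation}

A \emph{stream} is a point process of hits on $\mathbb R\times V$ that is stationary in time, has no simultaneous hits and is independent of the walk. Expectation with respect to the stream is denoted by $\E$. Let $\calF_t$ be generated by the hits up to time $t$. If $w$ is the word formed by the hits in $(u,t]$, we write $K_{u,t}$ and $T_{u,t}$ for $K_w$ and $T_w$. The mass process started from $\mu$ is $M_t=\mu K_{0,t}$.

\begin{definition}\label{steady}
Let $\kappa>0$. A stream is \emph{$\kappa$-steady} if the mean number of hits at $x$ per unit time is at most $r_x$ for every $x$, and if for all $x\in V$ and $t\ge0$, a.s.,
\begin{equation}\label{st}
\E\bigl(\bE_x|T_{0,t}-t|\bigm|\calF_0\bigr)\le\sqrt{\kappa t}+\kappa .
\end{equation}
\end{definition}

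\begin{remark}\label{poisson}
The \emph{meteor stream} consists of independent Poisson processes with intensities $r_x$. When the grain is at $z$, its clock advances at rate $r_z$ by exponential amounts with mean $1/r_z$. Hence $T_{0,t}-t$ is a martingale with variance at most $2t/r_{\min}$, and the stream is $\kappa$-steady with $\kappa=2/r_{\min}$. After averaging over this stream, the grain is a Markov chain with generator $L$, so $\E K_{0,t}=H_t$.
\end{remark}

\section{Deterministic sequences of hits}\label{det}

For a neutral measure $\nu$ there is a function $\phi$, unique up to an additive constant, such that $\nu(x)=-\pi(x)L\phi(x)$. We call $\phi$ the potential of $\nu$ and define the \emph{energy} by
\[
J(\nu)=\sum_x\nu(x)\phi(x).
\]
Suppose that the density $\nu/\pi$ has coefficients $c_i$ in an orthonormal eigenbasis of $-L$ in $L^2(\pi)$, corresponding to the eigenvalues $\gamma_i>0$. Then $J(\nu)=\sum_i c_i^2/\gamma_i$. The density of $\nu H_s$ has coefficients $e^{-\gamma_is}c_i$, and $e^{-2\gamma s}\le1/(\gamma s)$. It follows that
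\begin{equation}\label{spec}
0\le J(\nu)\le\trel\sum_x\frac{\nu(x)^2}{\pi(x)},\qquad \|\nu H_s\|_1\le\sqrt{J(\nu)/s}.
\end{equation}

The bilinear form associated with $J$ is symmetric, by reversibility. Its value on the pair $(\nu,\beta_x)$ is $\phi(x)-P\phi(x)=\nu(x)/(\pi(x)r_x)$. In particular $J(\beta_x)\le1/(\pi(x)r_x)$. Expanding the square, we find that for every real $a$,
\begin{equation}\label{onehit}
J(\nu-a\beta_x)\le J(\nu)+\frac{(a-\nu(x))^2-\nu(x)^2}{\pi(x)r_x}.
\end{equation}
The case $a=\nu(x)$ says that a hit at $x$ lowers the energy by at least $\nu(x)^2/(\pi(x)r_x)$. In terms of $\phi$, this case is the known decrease of the Dirichlet form under smoothing \cite{BB,EPP}.

Our first estimate compares the laws of the walk at two nearby stopping times. The function $g$ in its proof plays the part of the exit frequencies of \cite{LW}, or of the odometer of the divisible sandpile \cite{LeP}.

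\begin{proposition}\label{stop}
Let $S$ and $T$ be finite stopping times of $X$, and let $\mu_S$ and $\mu_T$ be the laws of $X_S$ and $X_T$ under $\bP_\mu$. Let $m,\lambda>0$, and suppose that $0\le\rho\le\mu_S\wedge\lambda\pi$. Then there is a nonnegative measure $\theta$ with the same total mass as $\rho$ such that
\[
J(\theta-\rho)\le\lambda m,\qquad \|\theta-\mu_T\|_+\le\bP_\mu\bigl(T\notin[S,S+m]\bigr).
\]
\end{proposition}

\begin{proof}
Let $\psi=\rho(X_S)/\mu_S(X_S)\in[0,1]$ and $T'=(T\vee S)\wedge(S+m)$. Define
\[
\theta(y)=\bE_\mu\bigl(\psi\,\bone\{X_{T'}=y\}\bigr),\qquad g(y)=\bE_\mu\Bigl(\psi\int_S^{T'}\bone\{X_u=y\}\,du\Bigr).
\]
Since $\theta(y)\le\mu_T(y)+\bP_\mu(X_{T'}=y,\,T'\ne T)$, the second inequality holds.

We have $\bE_\mu(\psi\,\bone\{X_S=y\})=\rho(y)$. The strong Markov property at $S$ and the invariance of $\pi$ give
\[
0\le g\le\int_0^m\rho H_u\,du\le\lambda m\pi .
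\]
By Dynkin's formula $\theta-\rho=gL$, and by reversibility $gL(y)=\pi(y)L(g/\pi)(y)$. So the potential of $\theta-\rho$ is $-g/\pi$, and
\[
J(\theta-\rho)=\sum_y(\rho(y)-\theta(y))\frac{g(y)}{\pi(y)}\le\sum_y\rho(y)\frac{g(y)}{\pi(y)}\le\lambda m.\qedhere
\]
\end{proof}

The second estimate shows that a neutral measure with low energy cannot survive a word that moves its grains for a long time. For $w=x_1\cdots x_k$, let $\ell(w)=\sum_{j=1}^k\pi(x_j)/r_{x_j}$.

\begin{proposition}\label{diss}
For every word $w$, every neutral $\nu$ and every $a>0$,
\[
\|\nu K_w\|_1\le\frac{\sqrt{J(\nu)\ell(w)}}{a}+\sum_x|\nu(x)|\,\bP_x(T_w<a).
\]
\end{proposition}

\begin{proof}
Let $\nu_j=\nu A_{x_1}\cdots A_{x_j}$ and $\alpha_j(y)=|\nu_j(y)|$. Summing \eqref{onehit} along the word gives
\[
\sum_{j=1}^k\frac{\alpha_{j-1}(x_j)^2}{\pi(x_j)r_{x_j}}\le J(\nu).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
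\sum_{j=1}^k\frac{\alpha_{j-1}(x_j)}{r_{x_j}}\le\sqrt{J(\nu)\ell(w)}.
\end{equation}

We represent the cancellation of positive and negative mass by killing the grain. Since $\alpha_j\le\alpha_{j-1}A_{x_j}$, there are numbers $q_j(y)\in[0,1]$ with $\alpha_j(y)=q_j(y)(\alpha_{j-1}A_{x_j})(y)$. Let $\Psi_0=1$ and $\Psi_j=\prod_{i=1}^jq_i(Z_i)$, and write $\bE'=\sum_x|\nu(x)|\bE_x$. By induction on $j$,
\[
\bE'\bigl(\Psi_j\bone\{Z_j=y\}\bigr)=\alpha_j(y).
\]
The $\Psi_j$ are functions of $Y$ and are nonincreasing in $j$. The conditional mean of $T_w$ given $Y$ is $\sum_j\bone\{Z_{j-1}=x_j\}/r_{x_j}$. Hence
\[
\bE'(\Psi_kT_w)\le\sum_{j=1}^k\frac{\bE'(\Psi_{j-1}\bone\{Z_{j-1}=x_j\})}{r_{x_j}}=\sum_{j=1}^k\frac{\alpha_{j-1}(x_j)}{r_{x_j}}.
\]
Finally, $\|\nu K_w\|_1=\bE'\Psi_k\le a^{-1}\bE'(\Psi_kT_w)+\bE'\bone\{T_w<a\}$, and we apply \eqref{cs}.
\end{proof}

\section{Convergence to equilibrium}\label{conv}

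Throughout this section the stream is $\kappa$-steady. For $0<s\le t$, let
\[
\eps(s,t)=\bigl(\sqrt{\kappa t}/s\bigr)^{1/3}.
\]
If $\eps=\eps(s,t)\le1$, then $\kappa\le t$, and so $\kappa\le\sqrt{\kappa t}=\eps^3s$. In this case \eqref{st} and stationarity give
\begin{equation}\label{clock}
\E\bigl(\bE_x|T_{u,u+b}-b|\bigm|\calF_u\bigr)\le2\eps^3s,\qquad x\in V,\ u\in\mathbb R,\ 0\le b\le t.
\end{equation}

We first show that, for the part of the soil with bounded density, all hits except the recent ones can be replaced by the heat flow.

\begin{proposition}\label{forget}
Let $0<s\le t/2$, assume that $\eps=\eps(s,t)\le1$, and put $v=t-s-\eps^2s$. If $\lambda\ge1$ and $0\le\rho\le\mu H_v\wedge\lambda\pi$, then
\[
\E\|\rho K_{t-s,t}-\mu K_{0,t}\|_+\le8\sqrt\lambda\,\eps .
\]
\end{proposition}

\begin{proof}
Let $u=t-s$ and $m=\eps^2s$, so that $v=u-m\ge0$. Fix the hits in $(0,u]$, and apply Proposition \ref{stop} with $S=v$, $T=T_{0,u}$ and $2m$ in place of $m$. We obtain an $\calF_u$-measurable $\theta$ with $J(\theta-\rho)\le2\lambda m$. By \eqref{rep}, \eqref{clock} and Markov's inequality,
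\[
\E\|\theta-\mu K_{0,u}\|_+\le\E\,\bP_\mu(|T_{0,u}-u|>m)\le2\eps .
\]
Next apply Proposition \ref{diss} to $\nu=\rho-\theta$ and the word $w$ formed by the hits in $(u,t]$, with $a=s/2$. The bound on the intensities in Definition \ref{steady} gives $\E\ell(w)\le s$. By \eqref{clock}, the conditional mean of $\bP_x(T_w<s/2)$ given $\calF_u$ is at most $4\eps^3$. Since $\nu$ is $\calF_u$-measurable and $\|\nu\|_1\le2$,
\[
\E\|(\rho-\theta)K_{u,t}\|_1\le\frac2s\sqrt{2\lambda ms}+8\eps^3=2\sqrt{2\lambda}\,\eps+8\eps^3 .
\]
Now $\rho K_{u,t}-\mu K_{0,t}=(\rho-\theta)K_{u,t}+(\theta-\mu K_{0,u})K_{u,t}$, and the first summand is neutral. So the mean in the statement is at most $\sqrt{2\lambda}\,\eps+4\eps^3+2\eps\le8\sqrt\lambda\,\eps$.
\end{proof}

\begin{proposition}\label{equil}
There is a stationary adapted process $\{M^*_t,t\in\mathbb R\}$ of probability measures such that $M^*_t=M^*_uK_{u,t}$ for $u\le t$, and $\sup_\mu\|\mu K_{u,t}-M^*_t\|_{\TV}\to0$, a.s., as $u\to-\infty$. For all $s>0$,
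\begin{equation}\label{flat}
\E\|\pi K_{t-s,t}-M^*_t\|_{\TV}\le C(\kappa/s)^{1/6}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\lambda=1$ and $\rho=\mu H_v\wedge\pi$ in Proposition \ref{forget}. The measure $\pi-\rho$ is nonnegative, with total mass $d_\mu(v)\le d_\mu(t-2s)$. Hence, for $0<s\le t/2$,
\begin{equation}\label{up}
\E\bigl(\|\pi K_{t-s,t}-\mu K_{0,t}\|_{\TV}-d_\mu(t-2s)\bigr)^+\le8\eps(s,t).
\end{equation}
This inequality is trivial when $\eps(s,t)>1$.

Let $s=t/4$ and $t\to\infty$, and let $\mu$ run over the point masses. We see that the diameter of the compact convex set $\{\mu K_{0,t}\}_\mu$ tends to 0 in mean. For fixed $t$, the sets $\{\mu K_{u,t}\}_\mu$ decrease as $u\to-\infty$. By stationarity their intersection is a.s.\ a single point, which we call $M^*_t$. This gives all the assertions except \eqref{flat}.

Taking $\mu=\pi$ and $t=2s$ in \eqref{up} and shifting time, we get
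\[
\E\|\pi K_{t-s,t}-\pi K_{t-2s,t}\|_{\TV}\le8(2\kappa/s)^{1/6}.
\]
We replace $s$ by $2^js$ and sum over $j\ge0$ to obtain \eqref{flat}.
\end{proof}

Let $Q$ be the law of $M^*_0$. For $M_t=\mu K_{0,t}$, we define
\[
D_\mu(t)=\|M_t-M^*_t\|_{\TV},\qquad W_\mu(t)=\inf\E\|M_t-M'\|_{\TV},\qquad W(t)=\sup_\mu W_\mu(t).
\]
The infimum is over all random measures $M'$ with law $Q$, defined on an extension of the probability space. Thus $W_\mu(t)$ is the Wasserstein distance to equilibrium, and $D_\mu(t)$ is the random distance between two mass processes driven by the same hits.

\begin{theorem}\label{general}
For every $\kappa$-steady stream, every $\mu$ and all $0<s\le t$,
\begin{equation}\label{two}
d_\mu(t+s)-C\eps(s,t)\le W_\mu(t)\le\E D_\mu(t)\le d_\mu(t-s)+C\eps(s,t).
\end{equation}
Moreover,
\begin{equation}\label{conc}
\E\bigl(D_\mu(t)-d_\mu(t-s)\bigr)^++\E\bigl(d_\mu(t+s)-D_\mu(t)\bigr)^+\le C\eps(s,t).
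\end{equation}
\end{theorem}

\begin{proof}
Write $\eps=\eps(s,t)$. We may assume that $\eps\le1/2$. Note that $(\kappa/s)^{1/6}\le\eps$.

\emph{Step} 1. Inequalities \eqref{flat} and \eqref{up}, with $s/2$ in place of $s$, bound the first term in \eqref{conc}. This gives the last inequality in \eqref{two}. It remains to show that for every $M'$ with law $Q$,
\begin{equation}\label{low}
\E\bigl(d_\mu(t+s)-\|M_t-M'\|_{\TV}\bigr)^+\le C\eps .
\end{equation}
Let $b=s/4$ and $m=\eps^2s\le s/4$. By \eqref{clock}, for every initial law,
\begin{equation}\label{dev}
\E\,\bP(|T_{0,t}-t|>m)\le2\eps .
\end{equation}
By \eqref{spec}, $J(\nu)\le2m$ implies $\|\nu H_b\|_1\le\sqrt8\,\eps$.

\emph{Step} 2. We show that a short run of the heat flow flattens the equilibrium soil. Apply Proposition \ref{stop} under $\bP_\pi$, with $\rho=\pi$, $\lambda=1$, $S=t-m$, $T=T_{0,t}$ and $2m$ in place of $m$. We obtain a probability measure $\theta$ with $J(\theta-\pi)\le2m$ and $\E\|\theta-\pi K_{0,t}\|_{\TV}\le2\eps$. Thus $\E\|\pi K_{0,t}H_b-\pi\|_{\TV}\le C\eps$. By \eqref{flat} the same bound holds with $M^*_t$ in place of $\pi K_{0,t}$. Since $M'$ has the law of $M^*_t$,
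\begin{equation}\label{smooth}
\E\|M'H_b-\pi\|_{\TV}\le C\eps .
\end{equation}

\emph{Step} 3. We use Proposition \ref{stop} once more, now with the random time coming first. Fix the hits, and let $S=T_{0,t}+b$ and $T=t+b+m$. Then $\mu_S=M_tH_b$, and $T\in[S,S+2m]$ if and only if $|T_{0,t}-t|\le m$. Take $\rho=M_tH_b\wedge\pi$. In view of \eqref{dev}, we obtain $\theta$ with
\[
J(\theta-\rho)\le2m,\qquad \E\|\theta-\mu H_{t+b+m}\|_+\le2\eps .
\]
Since $t+2b+m\le t+s$,
\[
d_\mu(t+s)\le\|(\pi-\mu H_{t+b+m})H_b\|_+\le\|\pi-\rho\|_++\|(\rho-\theta)H_b\|_++\|\theta-\mu H_{t+b+m}\|_+ .
\]
The last two terms have mean at most $C\eps$. The first one satisfies
\[
\|\pi-\rho\|_+=\|M_tH_b-\pi\|_{\TV}\le\|M_t-M'\|_{\TV}+\|M'H_b-\pi\|_{\TV}.
\]
Together with \eqref{smooth}, this proves \eqref{low}.
\end{proof}

A sequence of functions $F_n$ has \emph{cutoff at} $t_n$ if $F_n(ct_n)$ tends to 1 for $0<c<1$ and to 0 for $c>1$. In statements about a sequence of models, all the data, including $\mu$, may depend on the index $n$, which we usually omit.

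\begin{corollary}\label{profile}
Consider a sequence of $\kappa_n$-steady streams.

{\rm(i)} Suppose that $\kappa_n=o(t_n)$. Then $W_\mu$ has cutoff at $t_n$ if and only if $d_\mu$ does. The same holds for $W$ and $d$.

{\rm(ii)} Suppose that $0<\omega_n\le t_n$, that $\sqrt{\kappa_nt_n}=o(\omega_n)$, and that
\begin{equation}\label{prof}
d_\mu(t_n+c\,\omega_n)\to F(c)
\end{equation}
for all $c$ in an open interval, where $F$ is continuous. Then, for these $c$, we have $W_\mu(t_n+c\,\omega_n)\to F(c)$, and $D_\mu(t_n+c\,\omega_n)\to F(c)$ in probability.
\end{corollary}

\begin{proof}
Apply Theorem \ref{general} with $s=\delta t_n$ for (i) and with $s=\delta\omega_n$ for (ii). Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Cutoff for meteor processes}\label{met}

For the meteor stream, the delay $\sqrt{\kappa t}$ can be replaced by $\trel$. This matters on expanders, where the cutoff window may itself be of order $\sqrt t$. The proof uses a stopping rule from \cite{LW}, known as the chain rule, and the relation between mixing and hitting large sets, in the spirit of \cite{BHP}.

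\begin{theorem}\label{meteor}
Consider the meteor stream with arbitrary rates. For every $\mu$, $t\ge0$ and $s>0$,
\[
d_\mu(t+s)\le W_\mu(t+s)\le\E D_\mu(t+s)\le d_\mu(t)+3\sqrt{\trel/s}.
\]
\end{theorem}

\begin{proof}
By Remark \ref{poisson} and Proposition \ref{equil}, $\E M_u=\mu H_u$ and $\E M^*_0=\pi$. So the first inequality follows from Jensen's inequality. We turn to the last one, and put $b=s/2$.

\emph{Step} 1. Let $\nu$ be neutral and $\nu_u=\nu K_{0,u}$. Hits at $x$ arrive at rate $r_x$, so by \eqref{onehit},
\[
J(\nu)\ge\E\int_0^b\sum_x\frac{\nu_u(x)^2}{\pi(x)}\,du\ge\E\int_0^b\|\nu_u\|_1^2\,du\ge b\,\E\|\nu_b\|_1^2 .
\]
Therefore
\begin{equation}\label{decay}
\E\|\nu K_{0,b}\|_{\TV}\le\tfrac12\sqrt{J(\nu)/b}.
\end{equation}

\emph{Step} 2. We stop the grain at a $\pi$-distributed vertex, by a rule that does not look at the meteors. For nonempty $U\subset V$, let $\chi_U$ be the law under $\bP_\mu$ of the first point of $U$ visited by $Y$, time 0 included. Put $\pi_1=\pi$. Given a nonzero measure $\pi_i\ge0$, let $U_i$ be its support, let $q_i$ be the largest number with $q_i\chi_{U_i}\le\pi_i$, and let $\pi_{i+1}=\pi_i-q_i\chi_{U_i}$. The supports decrease strictly, so the construction ends and yields $\pi=\sum_iq_i\chi_{U_i}$, with $\sum_iq_i=1$.

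Let $U$ be equal to $U_i$ with probability $q_i$, independently of everything else; we include this randomness in $\bP_\mu$. Let $\sigma=\min\{n\ge0:Y_n\in U\}$. Then $Y_\sigma$ has law $\pi$. On the event $\{\pi(U)\le y\}$, the point $Y_\sigma$ lies in the largest of the sets $U_i$ with $\pi(U_i)\le y$. Hence $\bP_\mu(\pi(U)\le y)\le y$.

If $f$ vanishes on $U_i$, then $\operatorname{Var}_\pi f\ge\pi(U_i)\sum_x\pi(x)f(x)^2$, by the Cauchy--Schwarz inequality. So the eigenvalues of the generator killed on $U_i$ are at most $-\pi(U_i)/\trel$. It follows that the stationary walk avoids $U_i$ during $[0,b]$ with probability at most $e^{-b\pi(U_i)/\trel}$.

Let $n(u)$ be the number of steps that the grain makes under the hits in $(0,u]$. The event $\{n(u)<\sigma\}$ says that the grain has not visited $U$ by time $u$. Averaged over the stream, the grain moves like the walk. Therefore
\begin{equation}\label{late}
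\E\,\bP_\mu(n(t+b)<\sigma)\le d_\mu(t)+\bE_\mu e^{-b\pi(U)/\trel}\le d_\mu(t)+\int_0^1e^{-by/\trel}\,dy\le d_\mu(t)+\frac{\trel}b .
\end{equation}

\emph{Step} 3. Imagine that the grain is placed at $Y_\sigma$ at time 0 and is held there until it would have arrived anyway. The resulting soil is the $\calF_u$-measurable random measure
\[
\theta_u=\bP_\mu\bigl(Y_{n(u)\vee\sigma}\in\cdot\,\bigr).
\]
Clearly $\theta_0=\pi$, and
\begin{equation}\label{close}
\|\theta_u-M_u\|_{\TV}\le\bP_\mu(n(u)<\sigma).
\end{equation}
We claim that
\begin{equation}\label{energy}
\E J(\theta_u-\pi)\le\trel,\qquad u\ge0 .
\end{equation}

Suppose that $x$ is hit at time $u$. The index $n(\cdot)\vee\sigma$ increases exactly on the event
\[
\{n(u-)\ge\sigma,\ Y_{n(u-)}=x\}.
\]
Let $a$ be the $\bP_\mu$-probability of this event. The event is determined by $U$ and by the path of $Y$ up to the stopping time $n(u-)$. Hence $\theta_u=\theta_{u-}-a\beta_x$. Moreover,
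\[
0\le\theta_{u-}(x)-a=\bP_\mu(Y_\sigma=x,\ n(u-)<\sigma)\le\pi(x).
\]
With $\nu=\theta_{u-}-\pi$, this means that $0\le a-\nu(x)\le\pi(x)$. By \eqref{onehit}, the hit adds at most $(\pi(x)^2-\nu(x)^2)/(\pi(x)r_x)$ to the energy. We multiply by $r_x$, sum over $x$ and use \eqref{spec}. This shows that the Lipschitz function $j(u)=\E J(\theta_u-\pi)$ satisfies, almost everywhere,
\[
j'(u)\le1-\E\sum_x\frac{(\theta_u(x)-\pi(x))^2}{\pi(x)}\le1-\frac{j(u)}{\trel}.
\]
Since $j(0)=0$, claim \eqref{energy} follows.

When $\mu=\pi$, we have $U=V$, $\sigma=0$ and $\theta_u=\pi K_{0,u}$. Letting $u\to\infty$ in \eqref{energy}, we see that $\E J(M^*_0-\pi)\le\trel$ as well.

\emph{Step} 4. Let $u=t+b$. We have
\[
D_\mu(t+s)\le\|M_u-\theta_u\|_{\TV}+\|(\theta_u-\pi)K_{u,u+b}\|_{\TV}+\|(\pi-M^*_u)K_{u,u+b}\|_{\TV}.
\]
The mean of the first term is bounded by \eqref{late} and \eqref{close}. The matrix $K_{u,u+b}$ is independent of $\calF_u$, so \eqref{decay} and Step 3 bound the mean of each of the other terms by $\frac12\sqrt{\trel/b}$. With $y=\trel/s$, we get $\E D_\mu(t+s)\le d_\mu(t)+2y+\sqrt{2y}$. This implies the theorem when $y\le1/9$, and for larger $y$ the stated bound exceeds 1.
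\end{proof}

Theorem \ref{general} with $\kappa=2$ and Theorem \ref{meteor} together prove \eqref{main}.

\begin{corollary}\label{cutoff}
Consider any sequence of meteor processes with reversible transition matrices.

{\rm(i)} $W$ has cutoff at $t_n$ if and only if $d$ has cutoff at $t_n$.

{\rm(ii)} Suppose that \eqref{prof} holds on an open interval with a continuous $F$, and that $\trel=o(\omega_n)$. Then $W_\mu(t_n+c\,\omega_n)\to F(c)$ on that interval.
\end{corollary}

\begin{proof}
(i) If either function has cutoff at $t_n$, then $d(2t_n)\to0$, because $d\le W$. By \eqref{eig}, $\trel=o(t_n)$. Theorem \ref{meteor} now gives $d(ct_n)\le W(ct_n)\le d(c't_n)+o(1)$ for all $0<c'<c$. This proves both implications.

(ii) Apply Theorem \ref{meteor} with $s=\delta\omega_n$, and let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{remark}\label{examples}
In the following examples $P$ is the simple random walk, $r\equiv1$, and all the soil starts at one vertex.

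(i) On the torus with side $n$ and fixed dimension $k$, the local central limit theorem and Corollary \ref{profile}(ii) give, for $c>0$,
\[
W_\mu(cn^2)\to\frac12\int_{[0,1]^k}|q_c(y)-1|\,dy .
\]
Here $q_c$ is the density at time $c$ of Brownian motion with generator $\Delta/(2k)$ on the unit torus. The order $n^2$ was found in \cite[Theorem 3.6]{BBPS}.

(ii) Let $\Phi$ be the standard normal distribution function. On the hypercube $\{0,1\}^n$, the profile of the walk \cite{DGM} and Corollary \ref{profile}(ii) give
\[
W_\mu\bigl(\tfrac14n\log n+cn\bigr)\to2\Phi\bigl(e^{-2c}/2\bigr)-1 .
\]

(iii) Fix $k\ge3$. On random $k$-regular graphs \cite{LuS} and on nonbipartite $k$-regular Ramanujan graphs \cite{LuP} with $n$ vertices, the walk has cutoff at $\frac k{k-2}\log_{k-1}n$, with a window of order $\sqrt{\log n}$. Since $\trel$ is bounded, Corollary \ref{cutoff} shows that the meteor process has the same cutoff time and the same profile as the continuous time walk.
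\end{remark}

\begin{remark}\label{sharp}
Reversibility cannot be dropped from \eqref{main}. Let $P$ be the rotation by one step of a cycle with $n$ vertices, and let $\mu=\pi$, so that $d_\mu\equiv0$. The soil never splits, and $Q$ is carried by point masses. Hence $W_\mu(t)\ge1-\E\max_xM_t(x)$. The mean of $\sum_xM_t(x)^2$ is the probability that two grains, placed independently and uniformly, have met by time $t$. Until they meet, their difference is a symmetric simple random walk, so this probability is at most $C(1+\sqrt t)/n$. Thus $W_\mu(n)\to1$, while \eqref{main} with $s=t=n$ would give $W_\mu(n)\to0$.
\end{remark}

\section{Mass distribution before equilibrium}\label{mass}

The soil is in general not close to $\mu H_t$, since the recent hits leave craters and rims. The next theorem says that this roughness is the same as in equilibrium, while the smooth part is given by the density $h_t=\mu H_t/\pi$. Factorizations of this form are known for some random motions in time-dependent Euclidean environments \cite{DeG,DuG}. No assumption on the geometry is needed here.

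\begin{theorem}\label{llt}
Consider a $\kappa$-steady stream with $\E M^*_0=\pi$. For every $\mu$, $0<s\le t$ and $\lambda\ge1$,
\[
\E\sum_x\bigl|M_t(x)-h_t(x)M^*_t(x)\bigr|\le2\|\mu H_{t-s}-\lambda\pi\|_++C\lambda\bigl(\sqrt{\kappa t}/s\bigr)^{1/5}.
\]
\end{theorem}

\begin{proof}
\emph{Step} 1. We show that if $0\le f\le\lambda$ and $b\ge\kappa$, then
\begin{equation}\label{lz}
\E\,\bE_\pi\bigl|f(X_{T_{0,b}})-f(X_0)\bigr|\le C\sqrt{b\,\calE(f)}+2\lambda\sqrt{\kappa/b}.
\end{equation}
We use the decomposition of Lyons and Zheng \cite{LZ}. Under $\bP_\pi$, let
\[
N_u=f(X_u)-f(X_0)-\int_0^uLf(X_v)\,dv,\qquad 0\le u\le2b,
\]
and let $\widehat N$ be defined in the same way from the path reversed at time $2b$. Each of the two processes is a martingale with final variance $4b\,\calE(f)$. Except at the jump times,
\[
2(f(X_u)-f(X_0))=N_u+\widehat N_{2b-u}-\widehat N_{2b}.
\]
By Doob's inequality, $\bE_\pi\sup_{u\le2b}|f(X_u)-f(X_0)|\le C\sqrt{b\,\calE(f)}$. By \eqref{st}, the probability that $T_{0,b}>2b$ is at most $2\sqrt{\kappa/b}$. This proves \eqref{lz}.

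\emph{Step} 2. Let $\delta=(\sqrt{\kappa t}/s)^{1/5}$. The mean in the theorem is at most 2, so we may assume that $\delta\le1/2$. Put $b=\delta^2s\le s/4$. Then $\eps(b,t)=\delta$, and so $(\kappa/b)^{1/6}\le\delta$. Let $v=t-b-\delta^2b$, and note that $v\ge t-2b\ge t-s/2$. Define
\[
\eta=\|\mu H_{t-s}-\lambda\pi\|_+,\qquad \rho=(\mu H_{t-s}\wedge\lambda\pi)H_{v-(t-s)},\qquad f=\rho/\pi .
\]
Then $0\le\rho\le\mu H_v\wedge\lambda\pi$, and $\rho$ has total mass $1-\eta$. The function $f$ is obtained by running the heat flow for a time at least $s/2$ from a function bounded by $\lambda$. By the spectral theorem, $\calE(f)\le\lambda^2/s$ and $\|Lf\|_{L^2(\pi)}\le2\lambda/s$. Hence
\begin{equation}\label{hf}
\|h_t-f\|_{L^1(\pi)}\le\|\mu H_t-\rho H_{t-v}\|_1+(t-v)\|Lf\|_{L^2(\pi)}\le\eta+4\lambda\delta^2 .
\end{equation}

\emph{Step} 3. Write $K=K_{t-b,t}$, and denote the pointwise product of a function and a measure by a dot. The measure $h_t\cdot M^*_t-M_t$ has total mass 0 in mean. So the mean in the theorem equals $2\,\E\|h_t\cdot M^*_t-M_t\|_+$. We write
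\[
h_t\cdot M^*_t-M_t=(h_t-f)\cdot M^*_t+f\cdot(M^*_t-\pi K)+\bigl(f\cdot(\pi K)-\rho K\bigr)+(\rho K-M_t)
\]
and bound $\E\|\cdot\|_+$ for each summand. For the first, \eqref{hf} and $\E M^*_t=\pi$ give $\eta+4\lambda\delta^2$. For the second, \eqref{flat} gives $C\lambda\delta$. By \eqref{rep}, the third summand takes at $y$ the value
\[
\bE_\pi\bigl((f(X_T)-f(X_0))\bone\{X_T=y\}\bigr),\qquad T=T_{t-b,t},
\]
so \eqref{lz} gives $C\lambda\delta$. For the fourth, Proposition \ref{forget} gives $8\sqrt\lambda\,\delta$. Adding the four bounds proves the theorem.
\end{proof}

\begin{remark}\label{lltrem}
(i) The assumption $\E M^*_0=\pi$ holds for meteors and, by Proposition \ref{wormsteady} below, for the earthworm. The mean in Theorem \ref{llt} tends to 0 along any sequence for which $\sqrt{\kappa t}=o(s)$ and the densities $h_{t-s}$ are uniformly integrable. This covers the times in Remark \ref{examples}(i) and (ii), where the densities are bounded in $L^2(\pi)$.

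(ii) For any $\kappa$-steady stream and any $0\le f\le1$,
\begin{equation}\label{equi}
\E\Bigl|\sum_xf(x)\bigl(M^*_0(x)-\pi(x)\bigr)\Bigr|\le C\bigl(\kappa\,\calE(f)\bigr)^{1/8}.
\end{equation}
To see this, we may assume that $0<\kappa\,\calE(f)\le1$. By \eqref{flat} and \eqref{lz}, the left side is at most $C(\kappa/b)^{1/6}+C\sqrt{b\,\calE(f)}$ for all $b\ge\kappa$. We take $b=\kappa(\kappa\,\calE(f))^{-3/4}$.
\end{remark}

\section{Earthworms on general graphs}\label{earth}

Let $P$ be the simple random walk on a connected graph with $n\ge2$ vertices and edge set $E$, without loops or multiple edges. The worm $\{B_t,t\in\mathbb R\}$ is a stationary Markov chain that takes steps of $P$ at rate 1. Its stationary law is $\varpi(x)=\deg(x)/(2|E|)$. In the \emph{earthworm stream}, the vertex $B_t$ is hit at every jump time $t$ of $B$. Let $\tau(y,z)$ be the mean time that the worm needs to reach $z$ from $y$, with $\tau(z,z)=0$, and let $\thit=\max_{y,z}\tau(y,z)$.

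We will compare the soil with the walk $X$ whose rates and reversible law are
\begin{equation}\label{rates}
r_x=\frac{\varpi(x)}{1-\varpi(x)},\qquad \pi(x)=\frac{1-\varpi(x)}{n-1}.
\end{equation}
In this section $d_\mu$, $\trel$ and $\tmix$ refer to this walk. Note that $\pi$ is within $1/(n-1)$ of the uniform law in total variation, whatever the degrees.

\begin{proposition}\label{wormsteady}
With the rates \eqref{rates}, the earthworm stream is $\kappa$-steady with $\kappa=20\,\thit$, and $\E M^*_0=\pi$.
\end{proposition}

\begin{proof}
Hits at $x$ have intensity $\varpi(x)\le r_x$. To check \eqref{st}, we fix the initial positions of the worm and the grain. In this proof $Z_t$ is the position of the grain at time $t$, $T_t=T_{0,t}$, and $\E$ averages over both the worm and the grain. The pair $(B_t,Z_t)$ is a Markov chain. From $(y,z)$ it jumps to $(y',z)$ at rate $p_{yy'}$ for $y'\ne z$, and to $(z,z')$ at rate $p_{yz}p_{zz'}$. At a jump of the second kind, $T$ increases by an independent exponential variable with mean $1/r_z$. No jump ends on the diagonal.

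\emph{Step} 1. We construct a martingale from the Green function of the worm,
\[
G(y,z)=\sum_x\varpi(x)\tau(x,z)-\tau(y,z).
\]
By \cite[Section 2.2]{AF}, $G(y,z)$ is the integral over $t\ge0$ of $\mathbb P(B_t=z\mid B_0=y)/\varpi(z)-1$, so $G$ is symmetric. This symmetry was used in a similar way, for two tokens on a graph, in \cite{CTW}. The first step equations and the formula $1/\varpi(z)$ for the mean return time give
\begin{equation}\label{green}
\sum_{y'}p_{yy'}G(y',z)-G(y,z)=\begin{cases}1,&y\ne z,\\-1/r_z,&y=z.\end{cases}
\end{equation}
Let $\Gamma(y,z)=\sum_{y'}p_{yy'}G(y',z)-1$. This function agrees with $G$ off the diagonal. Put $\Gamma_t=\Gamma(B_t,Z_t)$.

By symmetry and \eqref{green}, $\sum_{z'}p_{zz'}G(z,z')=G(z,z)-1/r_z$. So the drift of $\Gamma_t$ in any state $(y,z)$ is
\[
\sum_{y'\ne z}p_{yy'}G(y',z)+p_{yz}\Bigl(G(z,z)-\frac1{r_z}\Bigr)-\Gamma(y,z)=1-\frac{p_{yz}}{r_z}.
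\]
The drift of $T_t$ is $p_{yz}/r_z$. Hence $N_t=\Gamma_t-\Gamma_0+T_t-t$ is a martingale.

\emph{Step} 2. Let $\Theta=2\thit$. We have $|\Gamma|\le\thit+1\le\Theta$ and $1/r_z=\sum_yp_{zy}\tau(y,z)\le\Theta/2$. Since $\E N_t=0$, we get $\E T_t\le t+2\Theta$. Let $[\,\cdot\,]_t$ denote the sum of the squared jumps up to time $t$. A jump of $T$ with mean $1/r_z$ has second moment $2/r_z^2\le\Theta/r_z$, so
\[
\E[T]_t\le\Theta\,\E T_t\le\Theta t+2\Theta^2 .
\]
Next, $[\Gamma]_t=\Gamma_t^2-\Gamma_0^2-2\int_0^t\Gamma_{u-}\,d\Gamma_u$, and $d\Gamma_u=dN_u+du-dT_u$. Therefore
\[
\E[\Gamma]_t\le\Theta^2+2\Theta(t+\E T_t)\le4\Theta t+5\Theta^2 .
\]
Thus $\E N_t^2=\E[N]_t\le2\E[\Gamma]_t+2\E[T]_t\le10\Theta t+14\Theta^2$, and
\[
\E|T_t-t|\le\E|N_t|+2\Theta\le\sqrt{10\Theta t}+6\Theta .
\]
This gives \eqref{st} with $\kappa=10\Theta$.

\emph{Step} 3. The law that gives mass $\varpi(y)/(n-1)$ to each pair $(y,z)$ with $y\ne z$ is stationary for $(B,Z)$. Indeed, every state is left at rate 1, and the flow into $(y,z)$, multiplied by $n-1$, is
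\[
\sum_{y'\ne z}\varpi(y')p_{y'y}+\sum_{y'\ne y}\varpi(y')p_{y'y}p_{yz}=\varpi(y)-\varpi(z)p_{zy}+\varpi(y)p_{yz}=\varpi(y).
\]
The second marginal of this law is $\pi$. So if the initial soil is uniform on $V\setminus\{B_0\}$, then its mean is $\pi$ at all times. The convergence in Proposition \ref{equil} is uniform in the initial soil, and we conclude that $\E M^*_0=\pi$.
\end{proof}

It remains to see that $\thit$ is of lower order than $\tmix$. For regular graphs the next bound is a theorem of Oliveira and Peres \cite{OP}, and we use the same count along a shortest path.

\begin{proposition}\label{hit}
For every graph, $\thit\le C\sqrt{\trel/r_{\min}}$.
\end{proposition}

\begin{proof}
Let $\delta$ be the minimum degree, and let $\calD(f)=\sum_{\{x,y\}\in E}(f(x)-f(y))^2$. Choose $z$ so that $f_0=\tau(\cdot,z)$ has maximum $\thit$. Since $f_0(z)=0$, and $f_0-Pf_0=1$ elsewhere,
\[
\calD(f_0)=2|E|\sum_x\varpi(x)f_0(x)\le2|E|\,\thit .
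\]
Let $f=\pm(f_0-\sum_x\pi(x)f_0(x))$, with the sign chosen so that $F=\max|f|$ equals $f(x_0)$ for some $x_0$. Then $F\ge\thit/2$, and $A=\{f>F/2\}$ is a proper subset of $V$. We claim that
\begin{equation}\label{nash}
|A|\,\calD(f)\ge\delta F^2/24 .
\end{equation}
Let $x_0,\dots,x_k$ be a shortest path from $x_0$ to $V\setminus A$. The edges of this path alone give $\calD(f)\ge F^2/(4k)$. If $k\ge2$, then all neighbors of $x_0,\dots,x_{k-2}$ lie in $A$, and no vertex is adjacent to more than three of these points. So $|A|\ge(k-1)\delta/3\ge k\delta/6$. If $k=1$, then either half of the neighbors of $x_0$ lie in $A$, and $|A|\ge\delta/2$, or half of them lie outside $A$, and $\calD(f)\ge\delta F^2/8$. In each case \eqref{nash} holds.

For the rates \eqref{rates} we have $\calE(f)=\calD(f)/(2|E|(n-1))$. Also $\pi(x)\ge1/(2(n-1))$, because $\varpi\le1/2$. The Poincar\'e inequality therefore gives
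\[
|A|F^2/4\le\sum_xf(x)^2\le\trel\,\calD(f)/|E| .
\]
Combining this with \eqref{nash}, we get $\delta F^4\le96\,\trel\calD(f)^2/|E|\le384\,|E|\,\trel\,\thit^2$. The proposition follows, since $F\ge\thit/2$ and $r_{\min}\le\delta/|E|$.
\end{proof}

\begin{theorem}\label{worm}
{\rm(i)} For the earthworm on any graph, for every $\mu$ and all $0<s\le t$,
\[
d_\mu(t+s)-C\Bigl(\frac{\sqrt{\thit\,t}}s\Bigr)^{1/3}\le W_\mu(t)\le\E D_\mu(t)\le d_\mu(t-s)+C\Bigl(\frac{\sqrt{\thit\,t}}s\Bigr)^{1/3}.
\]

{\rm(ii)} Consider a sequence of graphs with $r_{\min}\tmix\to\infty$. For all fixed $0<\delta<c$, uniformly in $\mu$,
\[
d_\mu((c+\delta)\tmix)-o(1)\le W_\mu(c\,\tmix)\le d_\mu((c-\delta)\tmix)+o(1).
\]
In particular, $W$ has cutoff at $\tmix$ if and only if $d$ does.
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{general} and Proposition \ref{wormsteady}. By Proposition \ref{hit} and \eqref{eig}, $\thit/\tmix\le C(r_{\min}\tmix)^{-1/2}$. So (ii) follows from (i) with $t=c\,\tmix$ and $s=\delta\,\tmix$.
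\end{proof}

\begin{remark}
(i) The condition $r_{\min}\tmix\to\infty$ holds for every sequence of graphs with bounded degrees and $n\to\infty$. Indeed, all rates are then comparable, and the walk cannot mix in a bounded number of steps.

(ii) On a regular graph $r\equiv1/(n-1)$. Let $d^\circ_\mu$ and $\trel^\circ$ refer to the simple random walk with rate 1. Theorem \ref{worm}(i) and Proposition \ref{hit} place $W_\mu((n-1)t)$ between $d^\circ_\mu(t+s)$ and $d^\circ_\mu(t-s)$, up to an error
\[
C\bigl(t^{1/2}(\trel^\circ)^{1/4}/s\bigr)^{1/3}.
\]
Hence the limits in Remark \ref{examples}(i) and (ii), and the cutoff time in Remark \ref{examples}(iii), hold for the earthworm after time is multiplied by the number of vertices minus one.

(iii) By the commute time identity, $\thit\le2|E|R$, where $R$ is the largest effective resistance between two vertices. So \eqref{equi} gives, for every graph and every $0\le f\le1$,
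\[
\E\Bigl|\sum_xf(x)M^*_0(x)-\frac1n\sum_xf(x)\Bigr|\le C\Bigl(\frac{R\,\calD(f)}n\Bigr)^{1/8}+\frac1{n-1}.
\]
On a torus with side $N$ and fixed dimension, $R=O(N)$, and $\calD(f)/n=O(N^{-2})$ when $f$ is a fixed Lipschitz function of $x/N$. This recovers the equidistribution in \cite[Theorem 7.1]{BBPS}, with a rate. It also shows that on an irregular graph the worm spreads the soil evenly over the vertices, whereas meteors with equal intensities spread it, on average, in proportion to the degrees.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} D. Aldous and J. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph (2002, recompiled 2014).

\bibitem{BB} S. Banerjee and K. Burdzy, Rates of convergence to equilibrium for potlatch and smoothing processes. \emph{Ann. Probab.} \textbf{49} (2021). arXiv:2001.09524.

\bibitem{BHP} R. Basu, J. Hermon and Y. Peres, Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} \textbf{45} (2017), 1448--1487.

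\bibitem{BBPS} S. Billey, K. Burdzy, S. Pal and B. E. Sagan, On meteors, earthworms and WIMPs. \emph{Ann. Appl. Probab.} \textbf{25} (2015), 1729--1779.

\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau, Cutoff for the averaging process on the hypercube and complete bipartite graphs. \emph{Electron. J. Probab.} \textbf{28} (2023).

\bibitem{CDSZ} S. Chatterjee, P. Diaconis, A. Sly and L. Zhang, A phase transition for repeated averages. \emph{Ann. Probab.} \textbf{50} (2022), 1--17.

\bibitem{CTW} D. Coppersmith, P. Tetali and P. Winkler, Collisions among random walks on a graph. \emph{SIAM J. Discrete Math.} \textbf{6} (1993), 363--374.

\bibitem{DeG} J.-D. Deuschel and X. Guo, Quenched local central limit theorem for random walks in a time-dependent balanced random environment. arXiv:1710.05508.

\bibitem{DGM} P. Diaconis, R. L. Graham and J. A. Morrison, Asymptotic analysis of a random walk on a hypercube with many dimensions. \emph{Random Structures Algorithms} \textbf{1} (1990), 51--72.

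\bibitem{DuG} A. Dunlap and Y. Gu, A quenched local limit theorem for stochastic flows. arXiv:2105.07907.

\bibitem{EPP} D. Elboim, Y. Peres and R. Peretz, The asynchronous DeGroot dynamics. arXiv:2209.05764.

\bibitem{LPW} D. A. Levin, Y. Peres and E. L. Wilmer, \emph{Markov Chains and Mixing Times}. Amer. Math. Soc., Providence, RI (2009).

\bibitem{LeP} L. Levine and Y. Peres, Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} \textbf{30} (2009), 1--27.

\bibitem{LiS} T. M. Liggett and F. Spitzer, Ergodic theorems for coupled random walks and other systems with locally interacting components. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{56} (1981), 443--468.

\bibitem{LW} L. Lov\'asz and P. Winkler, Mixing times. In \emph{Microsurveys in Discrete Probability}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{41} (1998), 85--133.

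\bibitem{LuP} E. Lubetzky and Y. Peres, Cutoff on all Ramanujan graphs. \emph{Geom. Funct. Anal.} \textbf{26} (2016), 1190--1216.

\bibitem{LuS} E. Lubetzky and A. Sly, Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.} \textbf{153} (2010), 475--510.

\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} \textbf{157--158} (1988), 249--271.

\bibitem{OP} R. I. Oliveira and Y. Peres, Random walks on graphs: new bounds on hitting, meeting, coalescing and returning. arXiv:1807.06858.

\bibitem{QS} M. Quattropani and F. Sau, Mixing of the averaging process and its discrete dual on finite-dimensional geometries. \emph{Ann. Appl. Probab.} \textbf{33} (2023).

\bibitem{YZ} D. Yao and L. Zhang, Repeated averaging on random $d$-regular graphs. arXiv:2609.25729.

\end{thebibliography}

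\end{document}
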